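\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\h}{\mathcal{H}}
\newcommand{\ka}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Commuting contractions and two-isometric dilations]{Two-isometric dilations for any number\\ of commuting contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two commuting Hilbert space contractions lift to commuting isometries (And\^o), while three need not (Parrott). We prove that this obstruction disappears for $2$-isometries: every finite or countable commuting family of contractions, or of power bounded operators, lifts to a commuting family of $2$-isometries. For $d$ contractions the covariances of the liftings can be taken $O(\log d)$, but they cannot be bounded independently of $d$. Consequently the theorem fails for uncountable families. These always lift to commuting $3$-isometries. Thus the least $m$ for which any $\kappa$ commuting contractions lift to commuting $m$-isometries is $1$ for $\kappa\le 2$, is $2$ for $3\le\kappa\le\aleph_0$, and is $3$ for $\kappa>\aleph_0$. We also construct two commuting operators which have $2$-isometric liftings separately, but not jointly.
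\end{abstract}

\maketitle

\section{INTRODUCTION AND PRELIMINARIES}

\subsection{Overview}
The dilation theory of Sz.-Nagy and Foias \cite{SF} extends to two variables and then stops. And\^o \cite{An} proved that a commuting pair of contractions lifts to a commuting pair of isometries. Parrott \cite{Pa} found three commuting contractions with no such lifting, and the examples in \cite{Va} show that even von Neumann's inequality can fail for triples. Isometric dilation theorems in three or more variables therefore need extra hypotheses, such as the positivity conditions of Brehmer \cite{Br}.

Another possibility is to keep all contractions and to relax the isometric identity. The natural scale for doing so is given by the $m$-isometries of Agler and Stankus \cite{AS1,AS2}, the operators $S$ for which $\|S^nx\|^2$ is a polynomial in $n$ of degree less than $m$. Badea and Suciu \cite{BS} developed the theory of the class $\mathscr{C}_2$ of single operators which lift to $2$-isometries. With M\"uller \cite{BMS}, they showed that power bounded operators lift to $3$-isometries. Recently Suciu \cite{Su} proved that they even belong to $\mathscr{C}_2$. He also obtained a commutant lifting theorem: for every $\varepsilon>0$ the $2$-isometric lifting can be chosen so that the commutant lifts by a homomorphism of norm at most $1+\varepsilon$. Repeated use of this theorem does not by itself produce commuting $2$-isometries, since the second lifting need not preserve the $2$-isometric identity gained in the first.

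Here we determine exactly how much the isometric identity has to be relaxed for And\^o's theorem to hold with any given number of operators.

\begin{theorem}\label{main}
For a cardinal $\kappa\ge1$, let $m(\kappa)$ be the least integer $m$ such that every commuting family of $\kappa$ contractions lifts to a commuting family of $m$-isometries. Then
\[
m(\kappa)=
\begin{cases}
1 & \text{if } \kappa\le 2,\\
2 & \text{if } 3\le \kappa\le \aleph_0,\\
3 & \text{if } \kappa>\aleph_0.
\end{cases}
\]
\end{theorem}

The first line and the inequality $m(3)\ge2$ are the classical results just quoted. The other assertions follow from more precise statements. In Theorem~\ref{toral} a countable commuting family of power bounded operators is lifted in such a way that \emph{every product} of the lifted operators is a $2$-isometry. Tuples of this kind are called toral $2$-isometries (see \cite{BCG}). Theorem~\ref{three} gives $3$-isometric liftings for arbitrary families.

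The most delicate point is that order two is insufficient for uncountable families (Corollary~\ref{uncountable}). Let $\sigma_d$ be the infimum of the numbers $\sigma$ such that any $d$ commuting contractions lift to commuting $2$-isometries of covariance at most $\sigma$. Theorems~\ref{log} and~\ref{lower} show that, for all large $d$,
\begin{equation}\label{bounds}
c\sqrt{\log\log d}\;\le\;\sigma_d\;\le\;C\log d .
\end{equation}

Two further results mark the limits of the theory. The constant $1+\varepsilon$ in Suciu's theorem cannot be replaced by $1$, even for a contraction (Proposition~\ref{exact}). Moreover, And\^o's theorem is false in the full class $\mathscr{C}_2$: two commuting members of $\mathscr{C}_2$ need not have commuting $2$-isometric liftings (Theorem~\ref{pair}).

\subsection{Basic definitions and notation}
Hilbert spaces are complex, and $\N=\{0,1,2,\dots\}$. The letters $c$ and $C$ in estimates stand for positive absolute constants, which may change from line to line. An operator $T$ is \emph{power bounded} if $M(T)=\sup_{n\ge0}\|T^n\|$ is finite. For a $2$-isometry $S$ the operator $\Delta_S=S^*S-I$ is positive, and
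\begin{equation}\label{affine}
\|S^nx\|^2=\|x\|^2+n\langle\Delta_Sx,x\rangle .
\end{equation}
Its \emph{covariance} is $\cov(S)=\|\Delta_S\|^{1/2}$, so that $\|S\|^2=1+\cov(S)^2$.

Let $T=(T_i)_{i\in\I}$ be a commuting family on $\h$. Multi-indices are finitely supported, and $T^\alpha=\prod_iT_i^{\alpha_i}$. A \emph{lifting} of $T$ is a \emph{commuting} family $S=(S_i)_{i\in\I}$ on a space $\ka\supset\h$ such that $P_\h S_i=T_iP_\h$ for all $i$. It is called \emph{$m$-isometric} if each $S_i$ is an $m$-isometry. A commuting family $S$ is a \emph{dilation} of $T$ if $T^\alpha=P_\h S^\alpha|_\h$ for all $\alpha$. Every lifting is a dilation, and the restriction of a dilation to $\bigvee_\alpha S^\alpha\h$ is a lifting. Hence our results on the existence or nonexistence of liftings hold equally for dilations.

\subsection{Liftings and Hermitian forms}
Let $\h[z]$ be the space of polynomials $h=\sum_\alpha h_\alpha z^\alpha$ in the variables $z_i$, $i\in\I$, with coefficients in $\h$. We set $h_\alpha=0$ if $\alpha$ has a negative entry, and $\|h\|_2^2=\sum\|h_\alpha\|^2$. For a sesquilinear form $K$ we abbreviate $K(h,h)$ to $K(h)$. All our liftings come from the following standard observation.

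\begin{lemma}\label{gns}
Let $K$ be a positive semidefinite form on $\h[z]$ such that
\[
K(z^\alpha x,y)=\langle T^\alpha x,y\rangle,\qquad K(z_ih)\le\rho_i^2K(h)
\]
for all $x,y\in\h$ and all $\alpha$, $i$ and $h$. Then the multiplications by $z_i$ induce a lifting $S$ of $T$ with $\|S_i\|\le\rho_i$. If $n\mapsto K(z^{n\gamma}h)$ is a polynomial of degree less than $m$ for every $h$, then $S^\gamma$ is an $m$-isometry.
\end{lemma}

\begin{proof}
Let $\ka$ be the Hausdorff completion of $(\h[z],K)$. By the first condition, $\h$ embeds isometrically in $\ka$ and $P_\h h=\sum T^\alpha h_\alpha$. The assertions follow by density.
\end{proof}

A form $\mu$ on $\h[z]$ is \emph{invariant} if $\mu(z_ih)=\mu(h)$ for all $i$ and $h$. An example is the Toeplitz form of $T$,
\begin{equation}\label{nu}
\nu(h)=\|h\|_2^2+2\re\sum_{\alpha\ne0}\sum_\beta\langle T^\alpha h_{\alpha+\beta},h_\beta\rangle .
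\end{equation}
It satisfies $\nu(z^\alpha x,y)=\langle T^\alpha x,y\rangle$, but it is usually not positive. We shall correct it by Dirichlet forms. For a positive invariant form $\mu$, put
\[
Q_{i,l}h=\sum_{\alpha_i\ge l}h_\alpha z^\alpha,\qquad D_{i,\mu}(h)=\sum_{l\ge1}\mu(Q_{i,l}h).
\]
In one variable we omit the index $i$, and $D_\mu$ is then a Dirichlet integral of the type used in \cite{Ri,RS,Ol}. Since $Q_{i,l}(z_ih)=z_iQ_{i,l-1}h$, we have
\begin{equation}\label{dir}
D_{i,\mu}(z^\gamma h)=D_{i,\mu}(h)+\gamma_i\,\mu(h),\qquad D_{i,\mu}(h,y)=0\quad(y\in\h).
\end{equation}
Note that $D_{i,\mu}(h)=0$ when $h$ does not involve $z_i$.

\subsection{Organization of the paper}
Section~\ref{s2} contains the lifting theorem for countable families. In Section~\ref{s3} we multiply one-variable kernels to obtain $3$-isometric liftings and the upper bound in \eqref{bounds}. The lower bound is proved in Section~\ref{s4}, where the proof of Theorem~\ref{main} is completed. Section~\ref{s5} deals with commuting pairs in $\mathscr{C}_2$.

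\subsection{An open problem}
The two estimates in \eqref{bounds} do not match, and we have not been able to determine the order of growth of $\sigma_d$. In particular, is $\sigma_d$ bounded by a power of $\log\log d$?

\section{TWO-ISOMETRIC LIFTINGS OF COUNTABLE FAMILIES}\label{s2}

In this section $\I$ is $\{1,\dots,d\}$ or $\{1,2,\dots\}$.

\begin{theorem}\label{toral}
Let $T=(T_i)_{i\in\I}$ be a commuting family of power bounded operators. Then there exist a lifting $S$ of $T$, a bounded positive operator $\Delta$ and numbers $\lambda_i>0$ such that
\begin{equation}\label{toraleq}
S^{*\gamma}S^\gamma=I+\Big(\sum_i\lambda_i\gamma_i\Big)\Delta\qquad\text{for every multi-index }\gamma .
\end{equation}
In particular, the operators $S_i$ and all their products are $2$-isometries.
\end{theorem}

For one operator this is \cite[Corollary~2.6]{Su}. We first reduce the theorem to an estimate for the form \eqref{nu}.

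\subsection{A lifting criterion}

\begin{lemma}\label{crit}
Let $T=(T_i)_{i\in\I}$ be a commuting family. Suppose that there are constants $C_i\ge0$ and a positive invariant form $\mu^0$, with $\mu^0(x)\le\|x\|^2$ for $x\in\h$, such that
\begin{equation}\label{criteq}
\big|\nu(h)-\|h\|_2^2\big|\le2\,\mu^0(h)^{1/2}\sum_iC_i\,D_{i,\mu^0}(h)^{1/2}\qquad(h\in\h[z]).
\end{equation}
Then $T$ has a lifting satisfying \eqref{toraleq}, with $\|\Delta\|\le9$ and $\lambda_i=11\cdot2^i(C_i+2^{i+1})^2$.
\end{lemma}

\begin{proof}
Replace $\mu^0$ by $\mu^0+\|\cdot\|_2^2$. Then \eqref{criteq} still holds, $\mu^0(h)\ge\|h\|_2^2$, and $\mu^0(x)\le2\|x\|^2$. For $l\in\I$, let $\mu^l(h)$ be the average of $\mu^0\big(h(\zeta_1z_1,\dots,\zeta_lz_l,z_{l+1},\dots)\big)$ over $\zeta\in\mathbb{T}^l$. Put
\[
\mu=\sum_{l\in\{0\}\cup\I}4^{-l}\mu^l,\qquad D_i=D_{i,\mu}.
\]
The form $\mu$ is positive and invariant. It is finite on constants, and hence on all polynomials.

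The polynomial $h-Q_{l,1}h$ does not involve $z_l$, and it is $\mu^l$-orthogonal to $Q_{l,1}h$. Thus $\mu^{l-1}(h-Q_{l,1}h)=\mu^l(h-Q_{l,1}h)\le\mu^l(h)$. As $\mu^{l-1}(Q_{l,1}h)\le4^{l-1}D_l(h)$, we get
\[
\mu^{l-1}(h)^{1/2}\le2^{l-1}D_l(h)^{1/2}+\mu^l(h)^{1/2}.
\]
If $h$ involves only $z_1,\dots,z_l$, then
\[
\mu^l(h)=\sum_\alpha\mu^0(h_\alpha)\le2\|h\|_2^2\le2\|h_0\|^2+2\sum_iD_i(h).
\]
It follows that $\mu^l(h)^{1/2}\le\sqrt2\,\|h_0\|+\sum_i(2^{i-1}+\sqrt2)D_i(h)^{1/2}$ for every $l$. With $E(h)=\sum_i(C_i+2^{i+1})D_i(h)^{1/2}$, this gives
\[
\mu(h)^{1/2}\le2\|h_0\|+E(h).
\]
Now \eqref{criteq} implies
\[
\nu(h)\ge\|h_0\|^2-2\big(2\|h_0\|+E(h)\big)E(h)\ge\tfrac12\|h_0\|^2-10E(h)^2 .
\]

Let $K=\nu+\sum_i\lambda_iD_i$. The Cauchy--Schwarz inequality shows that $\sum_i\lambda_iD_i\ge11E^2$, and then that
\[
K(h)\ge\tfrac12\|h_0\|^2+E(h)^2\ge\tfrac19\mu(h).
\]
By \eqref{dir}, $K(z^\alpha x,y)=\langle T^\alpha x,y\rangle$ and $K(z^\gamma h)=K(h)+(\sum_i\lambda_i\gamma_i)\mu(h)$. So Lemma~\ref{gns} applies, and $\Delta$ is the operator which represents $\mu$ with respect to $K$.
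\end{proof}

\subsection{Dyadic estimates}
To verify \eqref{criteq} we cut $\nu$ into dyadic pieces and factor each piece. This device goes back to Peller \cite{Pe}; see \cite{Ha} for its use with commuting contractions. Let $f_0=g_0=f_1=1$ and $g_1=z$. For $k\ge2$ and $q=2^{k-2}$, let
\[
f_k=q^{-1/2}(1+z+\dots+z^{q-1}),\qquad g_k=z^{q+1}\big(1+\tfrac12z^q\big)f_k .
\]
Put $w_k=f_kg_k$. For $k\ge2$ the coefficients of $w_k$ rise linearly from $0$ in degree $2^{k-2}$ to $1$ in degree $2^{k-1}$, and fall linearly to $0$ in degree $2^k$. Therefore $\sum_{k\ge0}w_k=1+z+z^2+\cdots$. The polynomials $f_k$ and $g_k$ have degree less than $2^k$, and $\|f_k\|_2^2$ and $\|g_k\|_2^2$ are at most $5/4$.

For a multi-index $k\ne0$, let $f_k(\alpha)$, $g_k(\alpha)$ and $w_k(\alpha)$ be the coefficients of $\prod_if_{k_i}(z_i)$, $\prod_ig_{k_i}(z_i)$ and $\prod_iw_{k_i}(z_i)$. Let $\ell(k)$ be the largest $i$ with $k_i\ne0$. Define
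\begin{align*}
\nu_k(h,h')&=\sum_{\alpha,\beta}w_k(\alpha)\langle T^\alpha h_{\alpha+\beta},h'_\beta\rangle,\\
\mu_k(h)&=\sum_\gamma\Big(\Big\|\sum_\alpha f_k(\alpha)T^\alpha h_{\gamma+\alpha}\Big\|^2+\Big\|\sum_\alpha g_k(\alpha)T^{*\alpha}h_{\gamma-\alpha}\Big\|^2\Big),
\end{align*}
where $\gamma$ runs over the multi-indices with entries in $\Z$. The form $\mu_k$ is positive and invariant. Moreover $\nu(h)-\|h\|_2^2=2\re\sum_{k\ne0}\nu_k(h)$, and for $x\in\h$
\begin{equation}\label{mass}
\mu_k(x)\le2\,(5/4)^{\ell(k)}\max\big\{\|T^\alpha\|^2:\alpha_i<2^{k_i}\text{ for all }i\big\}\,\|x\|^2 .
\end{equation}

\begin{lemma}\label{dyadic}
If $k_i\ge1$, then $|\nu_k(h)|\le2\cdot2^{-k_i/2}\,\mu_k(h)^{1/2}D_{i,\mu_k}(h)^{1/2}$.
\end{lemma}

\begin{proof}
Since $w_k=f_kg_k$, we have
\[
\nu_k(h,h')=\sum_\gamma\Big\langle\sum_\alpha f_k(\alpha)T^\alpha h_{\gamma+\alpha},\sum_\alpha g_k(\alpha)T^{*\alpha}h'_{\gamma-\alpha}\Big\rangle,
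\]
and so $|\nu_k(h,h')|^2\le\mu_k(h)\mu_k(h')$. Let $n=\max(1,2^{k_i-2})$. As $w_k(\alpha)=0$ for $\alpha_i<n$, we have $\nu_k(h)=\nu_k(Q_{i,l}h,h)$ for $l=1,\dots,n$. Summing over these $l$ gives $n|\nu_k(h)|^2\le D_{i,\mu_k}(h)\mu_k(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{toral}]
Write $|k|=\max_ik_i$. For each $\ell$ the series $\sum_{\ell(k)=\ell}2^{-|k|/4}$ converges, and the constant in \eqref{mass} is bounded on $\{k:\ell(k)=\ell\}$. We can therefore choose $c_\ell>0$ so small that
\[
\mu^0=\sum_{k\ne0}c_{\ell(k)}2^{-|k|/4}\mu_k
\]
satisfies $\mu^0(x)\le\|x\|^2$. By Lemma~\ref{dyadic}, whenever $k_i\ge1$,
\begin{equation}\label{choice}
|\nu_k(h)|\le2c_{\ell(k)}^{-1}\,2^{|k|/4-k_i/2}\,\mu^0(h)^{1/2}D_{i,\mu^0}(h)^{1/2}.
\end{equation}
Choose $N_\ell$ so that the sum of $2c_\ell^{-1}2^{-|k|/4}$ over all $k$ with $\ell(k)=\ell$ and $|k|>N_\ell$ is at most $2^{-\ell}$.

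If $|k|>N_{\ell(k)}$, use \eqref{choice} with an index $i$ for which $k_i=|k|$. The constants obtained in this way add up to at most $1$. If $|k|\le N_{\ell(k)}$, use \eqref{choice} with $i=\ell(k)$. Each $i$ receives only finitely many terms of this second kind. Hence \eqref{criteq} holds with finite constants $C_i$, and Lemma~\ref{crit} applies.
\end{proof}

\section{LIFTINGS OBTAINED FROM PRODUCTS OF KERNELS}\label{s3}

\subsection{Hereditary kernels}
The forms $\mu_k$ involve both $T$ and $T^*$. We now use only forms built from the vectors $T^ah_j$, as in Agler's hereditary calculus \cite{Ag}. Their advantage is that they can be multiplied.

A \emph{kernel} is a Hermitian matrix $k=(k(j,a;l,b))$, with rows and columns indexed by $\N^2$, such that $\sum_{a,b}|k(j,a;l,b)|<\infty$ for all $j,l$. For a single power bounded operator $T$ it defines the form
\[
k_T(h)=\sum k(j,a;l,b)\langle T^ah_j,T^bh_l\rangle\qquad(h\in\h[z]).
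\]
We shall specify kernels by formulas for $k_T$, dropping the subscript when $T$ is fixed. An inequality between such formulas is \emph{formal} if it stays true when the vectors $T^ah_j$ are replaced by an arbitrary finitely supported array of vectors $h_{j,a}$. This means that the difference of the two kernels is a positive semidefinite matrix; such kernels are called \emph{positive}.

For kernels $k_1,\dots,k_d$ and commuting power bounded operators $T_1,\dots,T_d$, the \emph{product form} is
\begin{equation}\label{product}
K(h,h')=\sum_{\alpha,a,\beta,b\in\N^d}\ \prod_{i=1}^dk_i(\alpha_i,a_i;\beta_i,b_i)\,\langle T^ah_\alpha,T^bh'_\beta\rangle .
\end{equation}
The series converges absolutely.

\begin{lemma}\label{tensor}
If $(k_i)_{T_i}\ge0$ for one index $i$, and all the other kernels are positive, then $K\ge0$.
\end{lemma}

\begin{proof}
Let $i=1$. Each finite principal submatrix of $k_2\otimes\dots\otimes k_d$ is a finite sum of rank one matrices $\big(u(\alpha',a')\overline{u(\beta',b')}\big)$. Such a matrix contributes $(k_1)_{T_1}(g)\ge0$ to $K(h)$, where
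\[
g_j=\sum_{\alpha',a'}u(\alpha',a')\,T_2^{a_2}\cdots T_d^{a_d}h_{(j,\alpha')} .
\]
Now let the submatrices increase.
\end{proof}

Call a kernel $k$ \emph{admissible of order $m$} if it has the following two properties.
\begin{itemize}
\item[(a)] $k(j,a;0,b)$ equals $1$ for $(a,b)=(j,0)$, and equals $0$ otherwise.
\item[(b)] Each function $n\mapsto k(j+n,a;l+n,b)$ is a polynomial of degree less than $m$.
\end{itemize}
Let $(k_i)_{i\in\I}$ be such kernels. By (a), the value of \eqref{product} does not change if we add variables which occur in neither $h$ nor $h'$. So $K$ is defined on $\h[z]$ for every index set $\I$, and $K(z^\alpha x,y)=\langle T^\alpha x,y\rangle$. By (b), $K(z_i^nh)$ is a polynomial in $n$ of degree less than $m$. To obtain an $m$-isometric lifting from Lemma~\ref{gns}, we only have to check that $K\ge0$ and that $K(z_ih)\le\rho_i^2K(h)$.

Here are the one-variable kernels that we need. The Toeplitz form $\nu$ comes from a kernel which is admissible of order $1$. For a real sequence $c=(c_j)_{j\ge0}$ in $\ell^2$, let
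\[
\mu_c(h)=\sum_{n\in\Z}\Big\|\sum_{j\ge0}c_jT^jh_{n+j}\Big\|^2,\qquad D_c(h)=\sum_{l\ge1}\mu_c(Q_lh),\qquad D'_c(h)=\sum_{l\ge1}l\,\mu_c(Q_lh).
\]
The kernel of $\mu_c$ equals $c_ac_b$ if $j-a=l-b$, and $0$ otherwise. Those of $D_c$ and $D'_c$ are obtained by multiplying it by $s$ and by $s(s+1)/2$, where $s=\min(j,l)$. Thus adding forms $D_c$ to $\nu$ gives an admissible kernel of order $2$, and adding $D'_c$ gives one of order $3$. From $h=h_0+Q_1h$ we get
\begin{equation}\label{trace}
\mu_c(h)\le2M(T)^2\|c\|_2^2\|h_0\|^2+2D_c(h).
\end{equation}

\begin{lemma}\label{abel}
Let $(g_a)_{a\ge1}$ be real numbers, and put $G_j=g_1+\dots+g_j$ and $u_n=\sum_{j\ge1}c_jG_jT^jh_{n+j}$. Then, formally,
\[
\sum_{n\ge0}\|u_n\|^2\le\Big(\sum_ag_a^2\Big)D_c(h),\qquad\sum_{n\ge0}\|u_n\|^2\le\Big(\sum_a\frac{g_a^2}{a}\Big)D'_c(h),
\]
whenever the numerical series in question converges.
\end{lemma}

\begin{proof}
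For $n\ge0$ and $a\ge1$, let $y_{n,a}=\sum_{j\ge a}c_jT^jh_{n+j}$. Then $\|y_{n,a}\|^2$ is the term of index $n$ in $\mu_c(Q_{n+a}h)$. Hence $\sum\|y_{n,a}\|^2\le D_c(h)$ and $\sum a\|y_{n,a}\|^2\le D'_c(h)$. Since $u_n=\sum_ag_ay_{n,a}$, it remains to apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Three-isometric liftings of arbitrary families}

\begin{theorem}\label{three}
Every commuting family $(T_i)_{i\in\I}$ of power bounded operators has a $3$-isometric lifting $S$ with $\|S_i\|\le C\,M(T_i)$.

Moreover, there is an isometric unital homomorphism $\Phi$ from the commutant of $T$ into the commutant of $S$ such that $P_\h\Phi(A)=AP_\h$.
\end{theorem}

\begin{proof}
Let $g_a=a^{-1/4}/4$, so that $\sum g_a^2/a\le1/4$. Let $c_0=0$ and $c_j=1/G_j\le4j^{-3/4}$ for $j\ge1$. With $u_n$ as in Lemma~\ref{abel}, we have formally
\[
\nu(h)=\sum_n\big(\|h_n\|^2+2\re\langle u_n,h_n\rangle\big)\ge\tfrac12\|h\|_2^2-2\sum_n\|u_n\|^2\ge\tfrac12\|h\|_2^2-\tfrac12D'_c(h).
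\]
So the kernel $k=\nu+D'_c$ satisfies $k(h)\ge\frac12(\|h\|_2^2+D'_c(h))$ formally, and in particular it is positive. For a power bounded operator $T$, inequality \eqref{trace} gives
\[
k(zh)=k(h)+\mu_c(h)+D_c(h)\le C\,M(T)^2k(h).
\]
Take $k_i=k$ for all $i$. By Lemma~\ref{tensor}, $K\ge0$ and $K(z_ih)\le C\,M(T_i)^2K(h)$. This gives the lifting.

If $A$ commutes with all the $T_i$, let $\Phi(A)h=\sum(Ah_\alpha)z^\alpha$. Since the kernels are positive, $K(h)$ is a limit of sums of terms $\|\sum u(\alpha,a)T^ah_\alpha\|^2$ with scalars $u(\alpha,a)$. Therefore $\|\Phi(A)\|\le\|A\|$. The other properties of $\Phi$ are immediate.
\end{proof}

\subsection{A logarithmic bound for the covariance}
In order two we use kernels which are only close to being positive, and add up the errors.

\begin{theorem}\label{log}
Every finite or infinite sequence $T_1,T_2,\dots$ of commuting power bounded operators has a $2$-isometric lifting $S$ with
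\[
\|S_i\|\le C\,M(T_i)\log\big(2i\,M(T_i)\big).
\]
In particular, $\sigma_d\le C\log d$ for $d\ge2$.
\end{theorem}

\begin{proof}
Consider first one operator $T$, with $M=M(T)$, and an integer $N\ge2$. Following \cite[Section~2]{Su}, we use the series $(1-z)^{-3/4}=\sum a_rz^r$ and $(1-z)^{-1/4}=\sum b_jz^j$. Their coefficients satisfy
\[
0<a_r\le(r+1)^{-1/4},\qquad0<b_j\le(j+1)^{-3/4},\qquad\sum_{r=0}^ja_rb_{j-r}=1 .
\]
Let $\tau_j=\sum_{r\le\min(j,N)}a_rb_{j-r}$. Then $\tau_j=1$ for $j\le N$, and $0<\tau_j\le C(N/j)^{3/4}$ for $j>N$. Put
\[
u_n=\sum_{j\ge1}\tau_jT^jh_{n+j},\qquad v_n=\sum_{j\ge1}(1-\tau_j)T^jh_{n+j},
\]
so that $\nu(h)=\|h\|_2^2+2\re\sum_n\langle u_n+v_n,h_n\rangle$.

To estimate $u_n$, let $g_a=\frac15(a\log N)^{-1/2}$ for $a\le N$, and $g_a=0$ for $a>N$. Then $\sum g_a^2\le1/8$ and $G_j^2\ge\min(j,N)/(25\log N)$. Let $c_0=0$ and $c_j=\tau_j/G_j$ for $j\ge1$. Then $\|c\|_2^2\le C\log^2N$, and Lemma~\ref{abel} gives the formal inequality $\sum\|u_n\|^2\le\frac18D_c(h)$.

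To estimate $v_n$, let $y_s=\sum_{j\ge0}b_jT^jh_{s+j}$. The term $\|y_s\|^2$ occurs in $\mu_b(Q_lh)$ for $l=1,\dots,s$, so $\sum_{s\ge1}s\|y_s\|^2\le D_b(h)$. Also $v_n=\sum_{r>N}a_rT^ry_{n+r}$. Using the Cauchy--Schwarz inequality and $n+r\ge(n+1)^{1/4}r^{3/4}$, we obtain
\begin{equation}\label{qsmall}
q(h):=4\sum_{n\ge0}\frac{\|v_n\|^2}{n+1}\le4M^2\sum_{n\ge0}\sum_{r>N}\frac{r^{-1/2}}{(n+1)(n+r)}\,D_b(h)\le CM^2N^{-1/4}D_b(h).
\end{equation}
The kernel $q$ is positive, but \eqref{qsmall} is not claimed to be formal.

Now let
\[
k(h)=\nu(h)+\sum_nn\|h_n\|^2+D_b(h)+D_c(h),\qquad p=k+q .
\]
The kernel $k$ is admissible of order $2$. From
\[
2\re\langle u_n,h_n\rangle\ge-\frac14\|h_n\|^2-4\|u_n\|^2,\qquad2\re\langle v_n,h_n\rangle\ge-\frac{n+1}4\|h_n\|^2-\frac{4\|v_n\|^2}{n+1}
\]
we get the formal inequality $p(h)\ge\frac12\|h\|_2^2+D_b(h)+\frac12D_c(h)$. Hence $p$ is a positive kernel, and $q_T\le\varepsilon p_T$ with $\varepsilon=CM^2N^{-1/4}$. If $\varepsilon\le1/2$, then by \eqref{trace}
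\begin{equation}\label{pshift}
p(zh)\le2k(zh)=2\big(k(h)+\|h\|_2^2+\mu_b(h)+\mu_c(h)\big)\le CM^2(\log N)^2\,p(h).
\end{equation}

Apply this to each $T_i$, with the least $N_i\ge2$ for which $\varepsilon_i\le1/(5i^2)$. Then $\log N_i\le C\log(2iM(T_i))$ and $\prod(1+\varepsilon_i)\le3/2$. For fixed $d$, let $K$ and $P$ be the product forms of $k_1,\dots,k_d$ and of $p_1,\dots,p_d$. Expanding $k_i=p_i-q_i$ gives $K=\sum_F(-1)^{|F|}P_F$, where $P_F$ is the product form with $q_i$ for $i\in F$ and $p_i$ for $i\notin F$. Lemma~\ref{tensor}, used for one index at a time, shows that $0\le P_F\le(\prod_{i\in F}\varepsilon_i)P$. Thus
\[
\tfrac12P\le K\le\tfrac32P .
\]
By \eqref{pshift} and Lemma~\ref{tensor}, $P(z_ih)\le CM(T_i)^2(\log N_i)^2P(h)$. So the same holds for $K$, with $3C$ in place of $C$. These estimates do not depend on $d$, and Lemma~\ref{gns} gives the lifting.
\end{proof}

\section{UNBOUNDED COVARIANCE AND UNCOUNTABLE FAMILIES}\label{s4}

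\subsection{The basic obstruction}
The homomorphism of Theorem~\ref{three} has no counterpart in order two, because the harmonic series diverges.

\begin{proposition}\label{exact}
Let $T$ act on $\h=\ell^2(\N)\oplus\C f$ by $Te_j=e_{j-1}$ for $j\ge1$ and $Te_0=Tf=0$. There is no $2$-isometric lifting $S$ of $T$ admitting a contractive homomorphism $\Phi:\{T\}'\to\{S\}'$ with $P_\h\Phi(A)=AP_\h$.
\end{proposition}

\begin{proof}
Suppose that $S$ and $\Phi$ exist, and let $B=\Phi(T)$. The operator $A=\langle\cdot,f\rangle e_0$ satisfies $TA=AT=0$. Since $B$ and $\Phi(A)$ are contractive liftings of $T$ and $A$, we have $Be_j=e_{j-1}$ for $j\ge1$ and $\Phi(A)f=e_0$. Hence $Be_0=\Phi(TA)f=0$. Put $q_j=\langle\Delta_Se_j,e_j\rangle$. As $P_\h S^je_j=e_0$, relation \eqref{affine} gives
\[
jq_j=\|S^je_j-e_0\|^2\ge\|B(S^je_j-e_0)\|^2=\|S^je_{j-1}\|^2=1+jq_{j-1}.
\]
So $\|\Delta_S\|\ge q_N\ge1+\frac12+\dots+\frac1N$ for all $N$, which is absurd.
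\end{proof}

\begin{theorem}\label{lower}
For every $\sigma>0$ there is a $d$-tuple of commuting contractions on a finite dimensional space, with $\log\log d\le C(1+\sigma^2)$, which has no $2$-isometric lifting with all covariances at most $\sigma$.
\end{theorem}

Put $\rho=(1+\sigma^2)^{1/2}$. There are two difficulties in adapting the preceding proof. A lifting of a commuting tuple need not preserve relations such as $TA=0$, and the lifted operators have norm up to $\rho$ instead of $1$. We shall force the relations by twisting with noncommuting unitaries, in the spirit of Parrott's example \cite{Pa}. The factor $\rho$ will be removed by passing to tensor powers.

\subsection{Forcing products to vanish}
Let $J$ act on $\C^{N+1}$ by $Je_j=e_{j-1}$ for $1\le j\le N$ and $Je_0=0$. On $\h=(\C^{N+1})^{\otimes n}$, with orthonormal basis $e_\beta$, $\beta\in\{0,\dots,N\}^n$, let $T_i$ act as $J$ on the $i$th factor. For $F\subset\{1,\dots,n\}$ put $T_F=\prod_{i\in F}T_i$. Call the pair $(F,\beta)$ \emph{null} if $\beta_i=0$ for some $i\in F$.

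\begin{lemma}\label{twist}
For all $N,n,r\ge1$ there is a commuting tuple of at most $n+2r(N+1)^n$ contractive matrices with the following property. If it has a $2$-isometric lifting with covariances at most $\sigma$, then there are mutually commuting operators $S_1,\dots,S_n$ and $B_F$ on a space $\ka$, vectors $\xi_\beta\in\ka$, and a contraction $\Pi:\ka\to\h$ such that:
\begin{itemize}
\item[(i)] each $S_i$ is a $2$-isometry of covariance at most $\sigma$;
\item[(ii)] $B_\emptyset=I$, $\|B_F\|\le\rho$ and $\|\xi_\beta\|\le\rho$;
\item[(iii)] $\Pi S_i=T_i\Pi$, $\Pi B_F=T_F\Pi$ and $\Pi\xi_\beta=e_\beta$;
\item[(iv)] $\|B_F\xi_\beta\|\le\rho^2r^{-1/2}$ for every null pair $(F,\beta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\omega=e^{2\pi i/r}$, and let $u,v$ be unitaries on $\C^r$ with $uv=\omega vu$. Let $\mathcal{E}$ be a tensor product of copies of $\C^r$, one for each null pair. Let $u_F$ act as $u$ on the factors indexed by pairs $(F,\cdot)$, and as the identity on the others. Define $v_\beta$ in the same way from $v$ and the pairs $(\cdot,\beta)$. Then $u_Fv_\beta=\omega v_\beta u_F$ for null pairs, and otherwise these unitaries commute.

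Write $\mathbf{N}=(N,\dots,N)$. The required tuple acts on $\h\otimes\mathcal{E}$ and consists of
\[
T_i\otimes I,\qquad T_F\otimes u_F^a\quad(F\ne\emptyset),\qquad T^{\mathbf{N}-\beta}\otimes v_\beta^b,\qquad1\le a,b\le r .
\]
These contractions commute, because $T_FT^{\mathbf{N}-\beta}=0$ for null pairs.

Suppose that they have $2$-isometric liftings $\widetilde S_i$, $B_{F,a}$, $C_{\beta,b}$ on $\widetilde\ka$, which commute and have norm at most $\rho$. On $\ka=\widetilde\ka\otimes\mathcal{E}$ put $B_\emptyset=I$ and
\[
S_i=\widetilde S_i\otimes I,\qquad B_F=\frac1r\sum_aB_{F,a}\otimes\bar u_F^{\,a},\qquad C_\beta=\frac1r\sum_bC_{\beta,b}\otimes\bar v_\beta^{\,b}.
\]
Here the bar denotes complex conjugation of the entries in an orthonormal basis $(f_t)$ of $\mathcal{E}$. The operators $S_i$ and $B_F$ commute with one another. The unit vector $\Omega$ proportional to $\sum_tf_t\otimes f_t$ is fixed by $U\otimes\bar U$ for every unitary $U$ on $\mathcal{E}$. Let $\Pi$ be the adjoint of the isometry $x\mapsto x\otimes\Omega$ from $\h$ into $\ka$. Then $\Pi S_i=T_i\Pi$, $\Pi B_F=T_F\Pi$ and $\Pi C_\beta=T^{\mathbf{N}-\beta}\Pi$. With $\xi_\beta=C_\beta(e_{\mathbf{N}}\otimes\Omega)$, assertions (i)--(iii) follow.

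For a null pair, commutativity of the lifting gives
\[
B_FC_\beta=\frac1{r^2}\sum_{a,b}\bar\omega^{ab}\,\big(C_{\beta,b}\otimes\bar v_\beta^{\,b}\big)\big(B_{F,a}\otimes\bar u_F^{\,a}\big).
\]
The sum is the product of a row of norm at most $\rho\sqrt r$, the scalar matrix $(\bar\omega^{ab})$ of norm $\sqrt r$, and a column of norm at most $\rho\sqrt r$. This proves (iv).
\end{proof}

\subsection{An inequality for one two-isometry}
We recast the computation in Proposition~\ref{exact} as an inequality between sums of squares, since in this form it passes to tensor powers. Fix
\[
N=\big\lceil e^{\sigma^2+2}\big\rceil,\qquad H=\sum_{j=1}^N\frac1j\ge\sigma^2+2,\qquad\lambda=3N\rho^2,\qquad\eta=\sigma^2(\lambda+\lambda^{-1}).
\]
For $x=(x_0,\dots,x_N)$ and $y=(y_0,\dots,y_N)$ consider the following expressions, in which $j$ runs from $1$ to $N$:
\begin{align*}
X(x,y)&=\sum_j\Big(\frac1{\lambda j}\,|z^jx_j+\lambda x_0|^2+\frac1j\,|y_j|^2+\frac{\sigma^2\lambda}2\,|x_{j-1}+y_j|^2\Big),\\
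Y(x)&=\sum_j\frac1j\,|z^jx_j-x_0|^2,\qquad Y'(x)=\sum_j\frac1j\,|z^jx_j|^2,\qquad Z''(x)=\eta\sum_j|x_j|^2,\\
Z'(x)&=(1+\lambda)H|x_0|^2+\sigma^2|x_N|^2+\sum_j\Big(\Big(\frac1j+\frac{\rho^2}\lambda\Big)|x_j|^2+\eta\,|x_{j-1}|^2\Big).
\end{align*}

\begin{lemma}\label{onesite}
If $x_j,y_j$ are vectors of a Hilbert space with norm $|\cdot|$, and $z$ acts as a $2$-isometry $S$ of covariance at most $\sigma$, then
\[
X(x,y)+Y(x)\le Z'(x)+Z''(y)+Y'(y).
\]
\end{lemma}

\begin{proof}
Put $q(v)=\langle\Delta_Sv,v\rangle$. In the identity
\[
|v-x_0|^2+\lambda^{-1}|v+\lambda x_0|^2=(1+\lambda^{-1})|v|^2+(1+\lambda)|x_0|^2
\]
take $v=S^jx_j$, divide by $j$ and sum over $j$. As $|S^jx_j|^2/j=|x_j|^2/j+q(x_j)\le\rho^2|x_j|^2$, we get
\[
Y(x)+\sum_j\frac{|S^jx_j+\lambda x_0|^2}{\lambda j}\le(1+\lambda)H|x_0|^2+\sum_j\Big(\frac1j+\frac{\rho^2}\lambda\Big)|x_j|^2+\sum_jq(x_j).
\]
The last sum is at most $\sigma^2|x_N|^2+\sum_jq(x_{j-1})$. For any vectors $v,v'$,
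\[
q(v)-q(v')\le\sigma^2|v-v'|\,|v+v'|\le\frac{\sigma^2}2\big(\lambda|v-v'|^2+\lambda^{-1}|v+v'|^2\big).
\]
So the parallelogram law gives
\[
q(x_{j-1})+\frac{\sigma^2\lambda}2|x_{j-1}+y_j|^2\le q(y_j)+\eta\big(|x_{j-1}|^2+|y_j|^2\big).
\]
Finally, $q(y_j)+|y_j|^2/j=|S^jy_j|^2/j$. Adding these relations proves the lemma.
\end{proof}

\subsection{Passing to tensor powers}
We shall apply Lemma~\ref{onesite} $m$ times in an $n$-fold tensor power, with $n$ much larger than $m$. Each application costs a factor $\rho$, independent of $n$, and gives back the auxiliary term $Y$. This way of cancelling a common summand is familiar from the asymptotic theory of tensors \cite{St}.

\begin{proof}[Proof of Theorem~\ref{lower}]
\emph{Step 1: the parameters.} Let $m$ be an integer, to be fixed shortly. Let $V$ be the vector space with basis
\[
z^kx^{(s)}_j\qquad(k\ge0,\ 0\le s\le m,\ 0\le j\le N),
\]
on which $z$ acts by multiplication. Write $x^{(s)}=(x^{(s)}_0,\dots,x^{(s)}_N)$. A \emph{list} is a finite family of elements of $V$, written as a formal sum $W=\sum_t|v_t|^2$. The symbol $a|v|^2$ stands for $|\sqrt a\,v|^2$, and lists are added by concatenation. Thus the expressions above, evaluated at the $x^{(s)}$, are lists.

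Define a linear map $\pi:V\to\C^{N+1}$ by
\[
\pi\big(z^kx^{(0)}_j\big)=J^ke_j,\qquad\pi\big(z^kx^{(s)}_j\big)=J^{k+1}e_j\quad(s\ge1).
\]
Let $w$ be the weighted $\ell^1$ norm on $V$ in which $z^kx^{(s)}_j$ has weight $(1+k\sigma^2)^{1/2}$. For a list put $\pi(W)=\sum\|\pi(v_t)\|^2$ and $w(W)=\sum w(v_t)^2$. Let
\[
X_s=X(x^{(0)},x^{(s)})\quad(s\ge1),\qquad Y_0=Y(x^{(0)}),\qquad Z=Z'(x^{(0)})+Z''(x^{(0)}),\qquad\zeta=w(Z).
\]
Direct evaluation gives
\begin{align*}
\pi(X_s)&=\lambda^{-1}(1+\lambda)^2H+H+2\sigma^2\lambda N\ge(\lambda+3)H+2\sigma^2\lambda N,\\
\zeta&=(\lambda+2)H+\sigma^2+2\sigma^2\lambda N+N(\rho^2+2\sigma^2)/\lambda .
\end{align*}
By the choice of $N$ and $\lambda$,
\begin{equation}\label{gap}
\pi(X_s)\ge\zeta+H-\sigma^2-1\ge\zeta+1 .
\end{equation}
None of the numbers $\zeta$, $w(Y_0)$, $w(X_s)$ depends on $m$. Take $m=\lceil2w(Y_0)\rceil$, and define
\[
W_s=Y_0+\underbrace{Z+\dots+Z}_{s\text{ times}}+\sum_{t=s+1}^mX_t\qquad(0\le s\le m).
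\]
Let $n$ be the least integer such that
\begin{equation}\label{nchoice}
\Big(\frac{\zeta+1}{\zeta+1/2}\Big)^{n/2}>(m+1)\rho^{2m+1},
\end{equation}
and let $r=\lceil\max_sw(W_s)^n\rceil$.

Since $\rho^2\le N$, the numbers $\lambda$, $\zeta$, $m$, $w(W_s)$ and $n$ are all at most $N^C$. So the tuple given by Lemma~\ref{twist} has length $d\le\exp(N^C)$, and $\log\log d\le C(1+\sigma^2)$. Assume that it has a $2$-isometric lifting with covariances at most $\sigma$. Let $S_i$, $B_F$, $\xi_\beta$ and $\Pi$ be as in that lemma.

\smallskip
\emph{Step 2: evaluation of lists.} Define a linear map $\Lambda:V^{\otimes n}\to\ka$ by
\[
\Lambda\Big(\bigotimes_{i=1}^nz^{\alpha_i}x^{(s_i)}_{\beta_i}\Big)=S^\alpha B_{F_1}\cdots B_{F_m}\xi_\beta,\qquad F_s=\{i:s_i=s\}.
\]
This vector has norm at most
\begin{equation}\label{monomial}
\rho^{m+1}\prod_i(1+\alpha_i\sigma^2)^{1/2}.
\end{equation}
Suppose that $s_i\ge1$ and $\beta_i=0$ for some $i$. Then $(F_{s_i},\beta)$ is null. Since the operators $B_F$ commute, Lemma~\ref{twist}(iv) improves \eqref{monomial} by the factor $r^{-1/2}$ in this case.

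For a list $W=\sum_t|v_t|^2$, put
\[
\cN(W)=\Big(\sum_{t_1,\dots,t_n}\|\Lambda(v_{t_1}\otimes\dots\otimes v_{t_n})\|^2\Big)^{1/2}.
\]
From $\Pi\Lambda=\pi^{\otimes n}$ and from \eqref{monomial} we obtain
\begin{equation}\label{twosided}
\pi(W)^{n/2}\le\cN(W)\le\rho^{m+1}w(W)^{n/2}.
\end{equation}

\smallskip
\emph{Step 3: the recursion.} We claim that
\begin{equation}\label{recursion}
\cN(W_{s-1})\le\rho\,\cN(W_s)+\rho^{m+1}\qquad(1\le s\le m).
\end{equation}
Let $U$ be the list obtained from $W_s$ by deleting $Y_0$ and one copy of $Z''(x^{(0)})$. It does not involve $x^{(s)}$.

Fix all the tensor factors except the $i$th. Then $\Lambda$ becomes a linear map from $V$ to $\ka$ which intertwines $z$ with $S_i$, so Lemma~\ref{onesite} applies to the images of $x^{(0)}$ and $x^{(s)}$. Summing over the other factors, and treating $i=1,\dots,n$ in turn, we get
\[
\cN(W_{s-1})\le\cN\big(U+Z''(x^{(s)})+Y'(x^{(s)})\big).
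\]

Next replace $Y'(x^{(s)})$ by $Y(x^{(s)})$, term by term. A tensor $v_{t_1}\otimes\dots\otimes v_{t_n}$ formed from the new list differs from the corresponding old one exactly by those terms of its basis expansion which have a factor $x^{(s)}_0$. By the improved form of \eqref{monomial}, the image of the difference has norm at most $r^{-1/2}\rho^{m+1}\prod_iw(v_{t_i})$. The new list has the same weight as $W_s$. Thus Minkowski's inequality gives
\[
\cN(W_{s-1})\le\cN\big(U+Z''(x^{(s)})+Y(x^{(s)})\big)+r^{-1/2}\rho^{m+1}w(W_s)^{n/2}.
\]
The last term is at most $\rho^{m+1}$, by the choice of $r$.

Finally, consider a tensor formed from the list $U+Z''(x^{(s)})+Y(x^{(s)})$. Let $F$ be the set of positions whose factor comes from $Z''(x^{(s)})+Y(x^{(s)})$. In every term of the basis expansion we have $F_s=F$. Hence the image of this tensor is $B_F$ applied to the image of the tensor in which $x^{(s)}$ is replaced by $x^{(0)}$. This replacement turns the list into $W_s$. As $\|B_F\|\le\rho$, inequality \eqref{recursion} follows.

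\smallskip
\emph{Step 4: conclusion.} By \eqref{gap} and the choice of $m$, we have $\pi(W_0)\ge m(\zeta+1)$ and $1\le w(W_m)\le m(\zeta+\frac12)$. Iterating \eqref{recursion} and using \eqref{twosided}, we find
\[
\big(m(\zeta+1)\big)^{n/2}\le\cN(W_0)\le\rho^m\cN(W_m)+m\rho^{2m}\le(m+1)\rho^{2m+1}\big(m(\zeta+\tfrac12)\big)^{n/2}.
\]
This contradicts \eqref{nchoice}.
\end{proof}

Since $\sigma_d$ is nondecreasing in $d$, Theorem~\ref{lower} gives the lower bound in \eqref{bounds}.

\begin{corollary}\label{uncountable}
For every uncountable set $\I$ there is a commuting family $(T_i)_{i\in\I}$ of contractions which has no $2$-isometric lifting. If $|\I|\le2^{\aleph_0}$, it can be chosen on a separable Hilbert space.
\end{corollary}

\begin{proof}
For each integer $k\ge1$, let $T^{(k)}$ be the $d_k$-tuple given by Theorem~\ref{lower} for $\sigma=k$. Put
\[
T_i=\bigoplus_{k\ge1}\bigoplus_\psi T^{(k)}_{\psi(i)},
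\]
where $\psi$ runs over the maps from $\I$ to $\{1,\dots,d_k\}$. Suppose that $S$ is a $2$-isometric lifting of $T$. As $\I$ is uncountable, there is a $k$ such that $\cov(S_i)\le k$ for infinitely many $i$. Select $d_k$ of these indices, and a map $\psi$ which takes distinct values on them. The selected operators $S_i$ form a lifting of the summand indexed by $(k,\psi)$, and this contradicts the choice of $T^{(k)}$.

If $\I\subset\mathbb{R}$, it is enough to use the countably many step functions $\psi$ with finitely many jumps, all at rational points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The theorems of Sz.-Nagy and And\^o give $m(1)=m(2)=1$, and Parrott's example gives $m(\kappa)\ge2$ for $\kappa\ge3$. By Theorem~\ref{toral}, $m(\kappa)\le2$ for $\kappa\le\aleph_0$. For uncountable $\kappa$, Theorem~\ref{three} gives $m(\kappa)\le3$, and Corollary~\ref{uncountable} gives $m(\kappa)\ge3$.
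\end{proof}

\section{COMMUTING PAIRS IN THE CLASS $\mathscr{C}_2$}\label{s5}

In \cite{BS} the members of $\mathscr{C}_2$ are regarded as the second order analogues of contractions. One may therefore ask whether power boundedness can be replaced by membership in $\mathscr{C}_2$ in the lifting theorems above. The answer is negative already for two operators.

\begin{theorem}\label{pair}
There exist commuting operators $T_1,T_2$ on a separable Hilbert space such that each of them has a $2$-isometric lifting, while the pair $(T_1,T_2)$ has none.
\end{theorem}

The example rests on a quantitative gap between separate and joint similarity. For similarity to contractions, a phenomenon of this kind was found by Pisier \cite{Pi}. We need the following finite dimensional statement.

\begin{lemma}\label{frames}
For every $R\ge1$ there are integers $n,p$ and positive definite $p\times p$ matrices $F(s,t)$, $G_1(t)$, $G_2(s)$, indexed by $s,t\in\Z_n$, such that
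\begin{equation}\label{separate}
G_1(t)\le F(s,t)\le2R\,G_1(t),\qquad G_2(s)\le F(s,t)\le2R\,G_2(s),
\end{equation}
and with the following property. If $E$ is a positive matrix and $E\le F(s,t)\le R'E$ for all $s,t$, then $R'\ge R^3/2$.
\end{lemma}

\begin{proof}
We use the Gaussian estimate \cite[Theorem~II.13]{DS}: for $b\le a$, the singular values of an $a\times b$ matrix with independent standard real Gaussian entries lie within $\sqrt b+\tau$ of $\sqrt a$, with probability at least $1-2e^{-\tau^2/2}$.

Let $p=\lceil n^{3/2}\rceil$, and let $v^+_{st},v^-_{st}$ be independent centered Gaussian vectors in $\mathbb{R}^p$ with covariance matrix $I/p$. We keep $R$ fixed and let $n\to\infty$. Taking $\tau=\sqrt n$ and using a union bound, we find a realization with two properties, where $o(1)$ refers to the operator norm and is uniform in $s,t$.
\begin{itemize}
\item[(a)] For each $(s,t)$, the matrix whose columns are the $4n-2$ vectors $v^\pm_{s't'}$ with $s'=s$ or $t'=t$ is within $o(1)$ of an isometry.
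\item[(b)] For each sign, $pn^{-2}\sum_{s,t}v^\pm_{st}(v^\pm_{st})^*=I+o(1)$.
\end{itemize}
Put $k_{st}=v^+_{st}(v^+_{st})^*-v^-_{st}(v^-_{st})^*$, $g_t=\sum_sk_{st}$ and $g'_s=\sum_tk_{st}$. Define
\[
F(s,t)=R^{(g_t+g'_s+k_{st})/2},\qquad G_1(t)=(2R)^{-1/2}R^{g_t},\qquad G_2(s)=(2R)^{-1/2}R^{g'_s}.
\]

Fix $(s,t)$, and suppose for a moment that the vectors in (a) are orthonormal. Then $g_t$, $g'_s$ and $k_{st}$ commute. The exponent $(g_t+g'_s+k_{st})/2$ is within $1/2$ of both $g_t$ and $g'_s$, and $v^\pm_{st}$ is an eigenvector of it with eigenvalue $\pm3/2$. By (a), the actual matrices and vectors differ from this situation by $o(1)$. So \eqref{separate} holds for large $n$, and $\langle F(s,t)v^\pm_{st},v^\pm_{st}\rangle=R^{\pm3/2}(1+o(1))$.

If $E\le F(s,t)\le R'E$ for all $s,t$, then averaging over $(s,t)$ and using (b) gives
\[
R^{3/2}\le(1+o(1))R'\,\frac{\operatorname{tr}E}p,\qquad\frac{\operatorname{tr}E}p\le(1+o(1))R^{-3/2}.
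\]
Thus $R'\ge R^3/2$ when $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pair}]
For each integer $R\ge1$ we construct a commuting pair with two properties. Each member has a $2$-isometric lifting of covariance at most $C$. On the other hand, if the pair has a $2$-isometric lifting with covariances at most $\sigma$, then $\sigma^4\ge R/2$. The direct sum over $R$ of these pairs proves the theorem.

\smallskip
\emph{Step 1: the pair.} Take the matrices of Lemma~\ref{frames} and a large integer $L$. Identify $\Z_n$ with the multiples of $L$ in $\Z_{nL}$. Extend $G_1,G_2$ to $\Z_{nL}$ by linear interpolation, and $F$ to $\Z_{nL}^2$ by bilinear interpolation. Both conclusions of the lemma remain true. In addition, $F(s+1,t)-F(s,t)\le(2R/L)G_1(t)$, and similarly in the second variable.

Let $\mathcal{L}$ be the space of functions $\varphi:\Z_{nL}^2\to\C^p$, with
\[
\|\varphi\|^2=\sum_{s,t}\langle F(s,t)\varphi(s,t),\varphi(s,t)\rangle .
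\]
Let $(W_1\varphi)(s,t)=\varphi(s-1,t)$ and $(W_2\varphi)(s,t)=\varphi(s,t-1)$. Then
\begin{equation}\label{slow}
\|W_i^j\|^2\le\min(1+2Rj/L,\,2R).
\end{equation}
Replacing $F$ by $G_i$ in the formula for the norm gives a form $\langle A_i\varphi,\varphi\rangle$, where $W_i^*A_iW_i=A_i$ and $(2R)^{-1}I\le A_i\le I$.

On a Hilbert space with orthonormal basis $\xi,e_1,e_2,\dots$, let $V$ be the isometry with $V\xi=\xi$ and $Ve_a=e_{a+1}$. Let $B=V+R^{-1/2}e_1\xi^*$, which is a Brownian shift in the sense of \cite{AS2}. Then $B^j=V^j+R^{-1/2}(e_1+\dots+e_j)\xi^*$. Our pair is
\[
T_1=W_1\otimes B\otimes I,\qquad T_2=W_2\otimes I\otimes B .
\]

\smallskip
\emph{Step 2: separate liftings.} By symmetry it suffices to lift $T=W_1\otimes B$. The operator $U=A_1^{1/2}W_1A_1^{-1/2}$ is unitary. Put $Y=A_1^{1/2}\otimes\xi^*$ and $X_a=R^{-1/2}A_1^{-1/2}\otimes e_a^*$. Then $\|Y\|\le1$, $\sum_aX_a^*X_a\le2I$, and
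\[
T^j=(W_1\otimes V)^j+\sum_{a=1}^jX_a^*U^jY .
\]
Let $\nu$ be the Toeplitz form of $T$, and let $\nu_k,\mu_k$ be the forms of Section~\ref{s2} for the single operator $W_1\otimes V$. Then $\nu(h)-\|h\|_2^2=2\re\big(\sum_{k\ge1}\nu_k(h)+\nu'(h)\big)$, where
\[
\nu'(h)=\sum_{b\ge0}\sum_{j\ge1}\sum_{a=1}^j\langle U^jYh_{b+j},X_ah_b\rangle=\sum_{l\ge1}\Big\langle\sum_{j\ge l}U^jYh_j,\sum_{b<l}U^bX_{l-b}h_b\Big\rangle .
\]
The forms
\[
\mu'(h)=\Big\|\sum_jU^jYh_j\Big\|^2,\qquad\mu''(h)=\sum_{l\ge1}\Big\|\sum_{b<l}U^bX_{l-b}h_b\Big\|^2
\]
are positive and invariant, and $|\nu'(h)|^2\le D_{\mu'}(h)\mu''(h)$.

Let $\mu=\mu'+\mu''+\sum_{k\ge1}2^{-k/4}\mu_k$. By \eqref{mass}, \eqref{slow} and dominated convergence, $\mu(x)\le C\|x\|^2$ once $L$ is large enough in terms of $R$. Lemma~\ref{dyadic} gives
\[
\big|\nu(h)-\|h\|_2^2\big|\le C\mu(h)^{1/2}D_\mu(h)^{1/2}.
\]
After dividing $\mu$ by an absolute constant, Lemma~\ref{crit} yields a $2$-isometric lifting of $T$ of covariance at most $C$.

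\smallskip
\emph{Step 3: joint liftings.} Let $(S_1,S_2)$ be a $2$-isometric lifting of $(T_1,T_2)$ with covariances at most $\sigma$, where $\sigma>0$. Since $S_1$ and $S_2$ commute, $\|S_1^aS_2^bu\|^2$ is affine in each of $a$ and $b$. Its leading coefficient
\[
\theta(u)=\lim_{N\to\infty}N^{-2}\|S_1^NS_2^Nu\|^2
\]
is a positive form with $\theta(S_iu)=\theta(u)\le\sigma^4\|u\|^2$.

For $h\in\mathcal{L}[z_1,z_2]$, put $\hat h=\sum S^\alpha(h_\alpha\otimes\xi\otimes\xi)$ and $h(W)=\sum W^\alpha h_\alpha$. If $N$ is a multiple of $nL$, the projection of $S_1^NS_2^N\hat h$ onto the original space is
\[
\sum_\alpha W^\alpha h_\alpha\otimes B^{N+\alpha_1}\xi\otimes B^{N+\alpha_2}\xi .
\]
Since $\|B^N\xi\|^2=1+N/R$ and $\|B^{N+a}\xi-B^N\xi\|^2=a/R$, letting $N\to\infty$ gives $\theta(\hat h)\ge R^{-2}\|h(W)\|^2$. Hence the quotient norm
\[
|\varphi|^2=\inf\{\theta(\hat h):h(W)=\varphi\}
\]
is a Hilbert norm on $\mathcal{L}$, and $R^{-2}\|\varphi\|^2\le|\varphi|^2\le\sigma^4\|\varphi\|^2$. The operators $W_1,W_2$ are contractive for this norm and have finite order, so they are isometric for it.

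For $v\in\C^p$, let $\delta_{st}v$ be the function equal to $v$ at $(s,t)$ and to $0$ elsewhere. By what we have just shown, the matrix $E$ defined by $\langle Ev,v\rangle=\sigma^{-4}|\delta_{st}v|^2$ does not depend on $(s,t)$. It satisfies $E\le F(s,t)\le\sigma^4R^2E$ for all $s,t$. Lemma~\ref{frames} now gives $\sigma^4\ge R/2$.
\end{proof}

\end{document}
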